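\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cube}{\{-1,1\}}

\title{A Simple Deterministic \#SAT Algorithm for \\ Small Constant-Depth Circuits with PTF gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bajpai, Krishan, Kush, Limaye and Srinivasan showed that the satisfying assignments of a small constant-depth circuit of constant-degree Polynomial Threshold Functions (PTFs) can be counted much faster than by exhaustive search. We give a short, self-contained proof of their theorem, and the algorithm we obtain is deterministic.

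In detail, for all constants $k,d$ there is an $\varepsilon>0$ such that \#SAT for depth-$d$ circuits with degree-$k$ PTF gates and $n^{1+\varepsilon}$ wires can be solved in time $2^{n-n^{\varepsilon}}$, up to a factor polynomial in the input length.

The earlier proof imports two substantial results: a construction of linear decision trees from active learning, and a restriction lemma for PTFs that rests on the invariance principle. We replace the first by a finite automaton that reads coefficients bit by bit, and the second by a second-moment calculation. Beyond elementary probability, the only result we use without proof is the hypercontractive inequality.
\end{abstract}

\section{Introduction}

A \emph{circuit-analysis algorithm} receives a circuit from a restricted class and must determine some property of the function it computes. In the \#SAT problem this property is the number of satisfying assignments, and the aim is to find it in far fewer than the $2^n$ steps of exhaustive search. One reason to look for such algorithms is that they can yield circuit lower bounds~\cite{Wil}.

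Bajpai, Krishan, Kush, Limaye and Srinivasan~\cite{BKKLS} gave such an algorithm for constant-depth circuits with a slightly superlinear number of wires, whose gates compute signs of constant-degree polynomials. This paper gives a simpler proof of their result. We begin with a single gate.

\begin{definition}[Polynomial Threshold Functions]
A \emph{$k$-PTF} is a function $f:\cube^n\to\cube$ of the form $f=\sgn(P)$, where $P$ is a multilinear integer polynomial of degree at most $k$ with no zero on $\cube^n$. Algorithms receive $f$ through the coefficients of $P$. The \emph{weight} is the number of bits in the sum of the absolute values of these coefficients. An assignment $x$ \emph{satisfies} $f$ if $f(x)=-1$.
\end{definition}

\begin{theorem}
\label{thm:ptf}
For every constant $k\ge1$, the satisfying assignments of a $k$-PTF with $n$ variables and weight at most $M$ can be counted deterministically in time $\poly(n,M)\cdot 2^{n-\Omega(n^{1/(k+1)})}$.
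\end{theorem}

The main theorem concerns circuits of such gates.

\begin{definition}[$k$-PTF circuits]
In a \emph{$k$-PTF circuit}, every gate is a $k$-PTF of the values on its incoming wires. The \emph{size} of the circuit is its number of wires, its \emph{depth} is the largest number of gates on a path, and its \emph{weight} is the largest weight of a gate. We assume that every gate has a path to the output.
\end{definition}

\begin{theorem}
\label{thm:main}
For all constants $k,d\ge1$ there is an $\varepsilon>0$ for which the following holds. Given a $k$-PTF circuit with $n$ variables, depth at most $d$, size at most $n^{1+\varepsilon}$ and weight at most $M$, one can count its satisfying assignments deterministically in time $\poly(n,M)\cdot 2^{n-n^{\varepsilon}}$.
\end{theorem}

These statements imply the two theorems of~\cite{BKKLS}, where the algorithms are zero-error randomized and the savings for a single PTF are smaller by a polylogarithmic factor. The main theorem there, like Theorem~\ref{thm:main}, leaves the constant $\varepsilon$ unspecified. Its value does depend on the proof: ours gives $2^{-O(kd)}$, while the parameters chosen in~\cite{BKKLS} give $(2k)^{-O(d)}$, which is better for large $k$.

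Throughout, $k$ and $d$ are fixed, hidden constants may depend on them, and $O^*(\cdot)$ hides a factor $\poly(n,M)$. Running times refer to a random-access machine.

\paragraph{Previous work.}
Chen, Santhanam and Srinivasan~\cite{CSS} treated circuits with $k=1$. Their method of removing one layer at a time was extended by Kabanets and Lu~\cite{KL} to gates with subquadratically many monomials, and then by~\cite{BKKLS} to all $k$-PTFs. Both extensions depend on the restriction lemma of Kabanets, Kane and Lu~\cite{KKL}. That lemma builds on Kane's bound on average sensitivity~\cite{Kane}, and uses regularity, the invariance principle and Gaussian anticoncentration.

A single PTF of small weight was handled by Sakai, Seto, Tamaki and Teruyama~\cite{SSTT}. For large weights,~\cite{BKKLS} use the linear decision trees of Kane, Lovett, Moran and Zhang~\cite{KLMZ}. The journal version~\cite{BKKLSj} adds a second algorithm for a single PTF, based on Hofmeister's simulation of large weights by small ones~\cite{Hof}. Limaye, Srinivasan and Srinivasan~\cite{LSS} obtain a faster algorithm for $k=3$ using probabilistic rank.

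Two recent advances do not appear to give Theorem~\ref{thm:main} directly, and we use neither. The subexponential algorithms for bounded-width counting problems (see~\cite{Gas}) have exponent $O(W/\sqrt{\log W})$ for total width $W$, which exceeds $n$ when $W=n^{1+\varepsilon}$. The optimal average sensitivity bound for PTFs~\cite{OAI} makes restricted gates close to constant with polynomially small error, whereas the algorithm needs exponentially small error.

\subsection{Proof outline}

\subsubsection*{Counting for $k$-PTFs.}
As in~\cite{SSTT,BKKLS}, we precompute the answers for all PTFs on $m\ll n$ variables, and look one up for each setting of the other $n-m$ variables. The difficulty is that the restricted polynomial may have huge coefficients, so it cannot serve as an index into a table.

We read these coefficients one bit at a time, starting from the top. Once the value at some point of $\cube^m$ exceeds the number of monomials in magnitude, the remaining bits cannot change its sign. So it is enough to remember the values \emph{clipped} to that range. Only $2^{O(m^{k+1})}$ clipped tables exist, and they form the states of a finite automaton. Clipping is the standard way to build an automaton for one linear inequality~\cite{WB,Kla}, and we bound the number of states by Chow's argument~\cite{Chow}.

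\subsubsection*{Counting for $k$-PTF circuits.}
We keep the plan of~\cite{CSS,KL,BKKLS}. A restriction makes most bottom gates almost constant or dependent on a single variable. We guess the values of the few gates of very large fan-in, record the guesses as side constraints, and fix the variables of the gates that remain. Two things are done differently.

\paragraph{Simplifying a gate.}
We track the ratio $v(P)=\Var(P)/\E[P^2]$. Keeping a $1/q$ fraction of the variables multiplies the expected variance by at most $k/q$. The denominator may also collapse, but the probability of this is bounded away from $1$, and is $O(v(P))$ when $v(P)$ is small. These two bounds make a small power of $v$ contract in expectation, and iterating gives the restriction lemma we need.

Block restrictions, and the comparison of variance with mean, come from~\cite{KKL}, and a related scale-invariant quantity appears in~\cite{Kane}. Repeating a restriction that succeeds with constant probability is the idea behind the regularity lemmas of~\cite{DSTW,HKM}. The exponent in our lemma is much smaller than that of~\cite{KKL}, but any positive exponent suffices here. Restrictions with limited independence were used for threshold circuits in~\cite{Tell,KL}; for us pairwise independence is enough.

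\paragraph{Removing almost constant gates.}
Following~\cite{BKKLS}, we use the algorithm for small systems of PTFs to list the rare inputs on which such a gate takes its minority value. In~\cite{BKKLS} the gate then becomes a side constraint. This produces many constraints, and the base case needs a further algorithm with its own round of restrictions. We instead replace the gate by a constant, count over \emph{all} inputs, and correct the total on the listed ones. The constraints stay few, so the automaton also solves the base case.

\section{An automaton for evaluating PTFs}

Fix $m\ge1$, and let $r=\sum_{i\le k}\binom mi=O(m^k)$ be the number of multilinear monomials of degree at most $k$ in $z_1,\dots,z_m$. In this section, a polynomial is any integer combination of these monomials.

\begin{definition}[Tables and digits]
Let $\clip(y)=\max\{-r,\min\{y,r\}\}$. The \emph{table} of a polynomial $Q$ is the function $T_Q(z)=\clip(Q(z))$ on $\cube^m$. A \emph{digit} is a polynomial with all coefficients in $\{-1,0,1\}$.
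\end{definition}

\begin{lemma}
\label{lem:tables}
There are at most $2^{O(m^{k+1})}$ different tables. Moreover, for every polynomial $Q$ and digit $D$,
\begin{equation}
\label{eq:horner}
T_{2Q+D}=\clip(2T_Q+D).
\end{equation}
\end{lemma}

\begin{proof}
Associate with $Q$ the $r$ integers $\sum_z T_Q(z)\chi(z)$, one for each monomial $\chi$. If $Q$ and $Q'$ have the same $r$ integers, then by linearity
\[
\sum_z \bigl(T_Q(z)-T_{Q'}(z)\bigr)\bigl(Q(z)-Q'(z)\bigr)=0 .
\]
Since $\clip$ is nondecreasing, every term is nonnegative, and a term is positive wherever the tables differ. Hence $T_Q=T_{Q'}$. Each of the integers has magnitude at most $r2^m$, so there are at most $(r2^{m+1}+1)^r=2^{O(m^{k+1})}$ tables.

For~\eqref{eq:horner}, note that $|D(z)|\le r$. If $|Q(z)|\le r$, the identity at $z$ is immediate. If $Q(z)>r$, both sides equal $r$, and if $Q(z)<-r$, both equal $-r$.
\end{proof}

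\begin{corollary}
\label{cor:automaton}
For any $t\ge1$, in time $2^{O(tm^{k+1})}$ one can build a data structure with the following property. Given polynomials $Q_1,\dots,Q_t$ of weight at most $M$, it returns in time $\poly(m,t,M)$ the size of the set $\{z: Q_i(z)<0\text{ for all }i\}$ and a pointer to a list of its elements.
\end{corollary}

\begin{proof}
Consider the automaton whose states are $t$-tuples of tables and whose letters are $t$-tuples of digits. It starts at the zero tables and applies~\eqref{eq:horner} in each coordinate. It has $2^{O(tm^{k+1})}$ states and $3^{rt}$ letters, so breadth-first search constructs its reachable part in time $2^{O(tm^{k+1})}$. With each state, store the list of points at which all $t$ tables are negative, and the length of this list.

To answer a query, write $Q_i=\sum_{j<M}2^jD_{i,j}$ with digits $D_{i,j}$, using the binary expansions of the coefficients together with their signs. Feed the letters $(D_{1,j},\dots,D_{t,j})$ to the automaton for $j=M-1,\dots,0$. By~\eqref{eq:horner} it ends in the state $(T_{Q_1},\dots,T_{Q_t})$. Clipping preserves signs, so this state holds the answer.
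\end{proof}

\section{The PTF-SAT algorithm}

Theorem~\ref{thm:ptf} is the case $t=1$ of the next lemma. We write $P_\sigma$ for the result of substituting a partial assignment $\sigma$ into $P$. Substitution does not increase the weight.

\begin{lemma}
\label{lem:system}
Given $t\le n$ many $k$-PTFs with $n$ variables and weight at most $M$, one can count their common satisfying assignments deterministically in time $O^*(2^{n-\Omega((n/t)^{1/(k+1)})})$. These assignments can also be listed, at an additional cost of $\poly(n)$ each.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_t$ be the polynomials, and put $m=\lfloor\gamma(n/t)^{1/(k+1)}\rfloor$ for a small constant $\gamma>0$. If $m=0$, exhaustive search meets the bound. Otherwise, build the data structure of Corollary~\ref{cor:automaton} for the first $m$ variables. For each assignment $\sigma$ to the other variables, query it on $(P_1)_\sigma,\dots,(P_t)_\sigma$ and add up the counts. To list the solutions, append $\sigma$ to each element of the returned list.

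For small enough $\gamma$, we have $m\le n/2$ and the construction takes time $O(2^{n/2})$. The queries take time $O^*(2^{n-m})$ in total.
\end{proof}

\section{Constant-depth circuits with PTF gates}

Expectations, variances and norms of polynomials refer to a uniform point of the cube. Thus $\E[P]$ is the constant coefficient of $P$, and $\E[P^2]$ is the sum of the squares of all its coefficients. We use the hypercontractive inequality in the following form.

\begin{theorem}[{\cite[Theorem 9.21]{OD}}]
\label{thm:hyper}
If $P$ is a real multilinear polynomial of degree at most $k$ and $p\ge2$, then $\|P\|_p\le(p-1)^{k/2}\|P\|_2$.
\end{theorem}

\begin{definition}
For a polynomial $P$ of degree at most $k$ with no zero on the cube, let
\[
v(P)=\Var(P)/\E[P^2]\in[0,1].
\]
For an integer $u\ge2$, we call $P$ \emph{$u$-flat} if $v(P)\le 1/(5u^k)$.
\end{definition}

Flatness can be tested in polynomial time from the coefficients. If $P$ is $u$-flat with mean $\mu$, then $\mu\ne0$ and $\Var(P)\le\mu^2/(4u^k)$. Markov's inequality and Theorem~\ref{thm:hyper} therefore give
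\begin{equation}
\label{eq:flat}
\Pr_x[\sgn P(x)\ne\sgn\mu]\le\left(\frac{\|P-\mu\|_u}{|\mu|}\right)^{u}\le\left(\frac{u^{k/2}\sqrt{\Var(P)}}{|\mu|}\right)^{u}\le2^{-u}.
\end{equation}

\subsection{Simplification of a single $k$-PTF}

\begin{lemma}
\label{lem:restrict}
There are constants $c>0$ and $q\in\{2,4,8,\dots\}$, depending only on $k$, with the following property. Let $P$ have degree at most $k$ and no zero on the cube. Partition its variables arbitrarily into $R$ blocks, some possibly empty, where $R$ is a power of $q$. Choose a block $L$ uniformly, and a uniform assignment $\sigma$ to the variables outside $L$. Then
\[
\E_{L,\sigma}[v(P_\sigma)]\le R^{-c}.
\]
\end{lemma}

\begin{proof}
Let $A=16\cdot9^k$ and $\theta=1/(A+1)$, and take $q$ so large that $(2k/q)^\theta\le\theta/2$. We first show that for $R=q$,
\begin{equation}
\label{eq:contract}
\E_{L,\sigma}\bigl[v(P_\sigma)^\theta\bigr]\le(1-\theta/2)\,v(P)^\theta .
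\end{equation}
Scale $P$ so that $\E[P^2]=1$, and write $\mu=\E[P]$ and $v=v(P)=\Var(P)$.

\emph{The numerator shrinks.} For fixed $L$, by orthogonality of monomials, $\E_\sigma[\Var(P_\sigma)]$ is the sum of the squared coefficients of the monomials of $P$ that meet $L$. A monomial meets at most $k$ blocks, so
\[
\E_{L,\sigma}[\Var(P_\sigma)]\le kv/q .
\]

\emph{The denominator often survives.} Let $Y=\|P_\sigma\|_2^2$. This is a conditional expectation of $P^2$. Hence $\E[Y]=1$, and by Cauchy--Schwarz and Theorem~\ref{thm:hyper},
\[
\Var(Y)\le\Var(P^2)\le\E\bigl[(P^2-\mu^2)^2\bigr]\le\|P-\mu\|_4^2\,\|P+\mu\|_4^2\le 4\cdot9^k v ,
\]
where we used $\|P-\mu\|_2^2=v$ and $\|P+\mu\|_2\le2$. The one-sided Chebyshev inequality now gives
\[
\Pr[Y\le1/2]\le\frac{\Var(Y)}{\Var(Y)+1/4}\le\frac{Av}{Av+1}\le(1-\theta)v^\theta .
\]
The last step is the weighted AM--GM inequality $v^{1-\theta}\le(1-\theta)v+\theta=(Av+1)/(A+1)$.

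We always have $v(P_\sigma)\le1$, and $v(P_\sigma)\le2\Var(P_\sigma)$ when $Y>1/2$. By concavity of $y\mapsto y^\theta$,
\[
\E\bigl[v(P_\sigma)^\theta\bigr]\le\Pr[Y\le1/2]+\bigl(2\E[\Var(P_\sigma)]\bigr)^\theta\le(1-\theta)v^\theta+(2kv/q)^\theta ,
\]
which proves~\eqref{eq:contract}.

For $R=q^j$, generate $(L,\sigma)$ in $j$ rounds. Each round divides the surviving blocks into $q$ groups with equally many blocks, keeps a uniformly chosen group, and fixes the variables of the other groups uniformly. Applying~\eqref{eq:contract} in every round gives $\E[v(P_\sigma)]\le\E[v(P_\sigma)^\theta]\le(1-\theta/2)^j$. Define $c$ by $q^{-c}=1-\theta/2$.
\end{proof}

\subsection{Simplification of the bottom layer}

To treat many gates at once we use Finner's form of H\"older's inequality~\cite{Fin}. It takes the place of the read-$k$ tail bound~\cite{GLSS} used in~\cite{CSS}.

\begin{lemma}
\label{lem:holder}
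Let $Y_1,\dots,Y_s$ be nonnegative functions of a uniform string $\sigma$ of signs, and let $u\ge1$ be an integer. If each coordinate of $\sigma$ affects at most $u$ of the functions, then $\E[\prod_iY_i]\le\prod_i\|Y_i\|_u$.
\end{lemma}

\begin{proof}
We use induction on the number of coordinates; with none, the claim is trivial. Let $\E'$ denote the average over the last coordinate, and put $Z_i=(\E'[Y_i^u])^{1/u}$. H\"older's inequality, applied to the at most $u$ factors that depend on this coordinate, gives $\E'[\prod_iY_i]\le\prod_iZ_i$. The $Z_i$ satisfy the hypothesis with one coordinate fewer, and $\|Z_i\|_u=\|Y_i\|_u$.
\end{proof}

\begin{definition}
Fix $u$. Consider $k$-PTF gates $g_1,\dots,g_s$, where $g_i$ has polynomial $P_i$ and reads a set $I_i$ of variables. Let $L$ be a set of variables and $\sigma$ an assignment to the others. The gate $g_i$ is \emph{hard} if $|I_i\cap L|\ge2$ and $(P_i)_\sigma$ is not $u$-flat. The assignment $\sigma$ is \emph{good} if $\sum_{g_i\text{ hard}}|I_i\cap L|\le|L|/2$.
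\end{definition}

\begin{lemma}
\label{lem:layer}
There is an integer $a\ge1$, depending only on $k$, with the following property. Let $u\ge32$ and $N\ge u^a$ be integers, and put $m=N/u^a$. Suppose that $g_1,\dots,g_s$ are $k$-PTF gates of weight at most $M$ over $N$ variables, each gate reads at most $m$ variables, and each variable is read by at most $u$ gates. Then in deterministic time $\poly(N,s,M)\cdot2^{N-2m}$ one can find a set $L$ of at least $2m$ variables such that all but a $2^{-u}$ fraction of the assignments $\sigma$ outside $L$ are good.
\end{lemma}

\begin{proof}
Let $R$ be the least power of $q$ with $R^c\ge u^{k+4}$. Since $R\le qu^{(k+4)/c}$, we can choose $a$ so that $4Ru^2\le u^a$ for all $u\ge32$. In particular $R\le N$.

Take a pairwise independent family of $\poly(N)$ maps $h:[N]\to[R]$. For instance, embed $[N]$ in the smallest field of characteristic $2$ with at least $N$ elements, and let $h(x)$ be the first $\log_2R$ bits of $\alpha x+\beta$, for field elements $\alpha,\beta$. Choose $h$ from the family and $w\in[R]$ uniformly, put $L=h^{-1}(w)$, and choose $\sigma$ uniformly. Let $\ell_i=|I_i\cap L|$. Let $X_i=\ell_i$ if $g_i$ is hard and $X_i=0$ otherwise, and let $X=\sum_iX_i$.

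\emph{The mean of $X$.} For each fixed $h$, Lemma~\ref{lem:restrict} and Markov's inequality show that $(P_i)_\sigma$ fails to be $u$-flat with probability at most $5u^kR^{-c}\le5/u^4$. Pairwise independence gives $\E[\ell_i(\ell_i-1)]\le(|I_i|/R)^2$. A hard gate has $\ell_i\ge2$, and hence $\ell_i^2\le2\ell_i(\ell_i-1)$. So by Cauchy--Schwarz,
\[
\E[X_i]\le\sqrt{2\E[\ell_i(\ell_i-1)]\cdot\Pr[g_i\text{ is hard}]}\le\frac{4|I_i|}{Ru^2}.
\]
As $\sum_i|I_i|\le uN$ and $u\ge32$, we get $\E[X]\le N/(8R)$. Also $\E[|L|]=N/R$. Therefore some choice of $(h,w)$ satisfies
\begin{equation}
\label{eq:choice}
|L|/2-2\E_\sigma[X]\ \ge\ N/(4R)\ \ge\ u^2m .
\end{equation}
Fix this choice, and note that $|L|\ge2m$.

\emph{The tail of $X$.} Each $X_i$ lies in $[0,m]$ and depends only on the coordinates of $\sigma$ in $I_i$. By Lemma~\ref{lem:holder} and the inequality $e^y\le1+2y$ on $[0,1]$,
\[
\E_\sigma\bigl[e^{X/(um)}\bigr]\le\prod_i\Bigl(\E_\sigma\bigl[e^{X_i/m}\bigr]\Bigr)^{1/u}\le\prod_i\bigl(1+2\E_\sigma[X_i]/m\bigr)^{1/u}\le e^{2\E_\sigma[X]/(um)} .
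\]
Markov's inequality and~\eqref{eq:choice} now give $\Pr_\sigma[X>|L|/2]\le e^{-u}\le2^{-u}$.

To find a suitable $L$, go through the $\poly(N)$ pairs $(h,w)$. Whenever $|L|\ge2m$, count the good assignments by testing all $2^{N-|L|}\le2^{N-2m}$ of them.
\end{proof}

\subsection{\#SAT for larger depth $k$-PTF circuits}

We prove a statement suited to induction. Theorem~\ref{thm:main} is its special case with no constraints. With $a$ as in Lemma~\ref{lem:layer}, set
\[
\varepsilon_1=\frac1{k+3},\qquad \varepsilon_d=\frac{\varepsilon_{d-1}}{2a+4}\quad(d\ge2).
\]

\begin{theorem}
\label{thm:induction}
Let $C$ be a $k$-PTF circuit with $n$ variables, depth at most $d$ and size at most $n^{1+\varepsilon_d}$. Let $\mc P$ be a set of at most $n^{\varepsilon_d}$ further $k$-PTFs of the same variables, called \emph{constraints}. If all weights are at most $M$, then the assignments satisfying $C$ and all of $\mc P$ can be counted deterministically in time $O^*(2^{n-n^{\varepsilon_d}})$.
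\end{theorem}

The proof is by induction on $d$ and occupies the rest of the paper. We may assume that $n$ is larger than any given constant, since otherwise exhaustive search suffices. A \emph{bottom gate} is one that reads no other gate.

If the output is a bottom gate, the instance consists of at most $n^{\varepsilon_1}+1$ many $k$-PTFs. Lemma~\ref{lem:system} solves it in time $O^*(2^{n-n^{\varepsilon_1}})$, because $(1-\varepsilon_1)/(k+1)>\varepsilon_1$. This covers $d=1$. From now on, $d\ge2$ and the output is not a bottom gate.

\paragraph{Parameter setting.}
Write $\varepsilon=\varepsilon_d$ and $\delta=\varepsilon_{d-1}$, and put
\[
N=\lfloor n/2\rfloor,\qquad u=\lceil3n^\varepsilon\rceil,\qquad m=N/u^a .
\]
The size of $C$ is at most $uN=u^{a+1}m$. Since $a\varepsilon<\delta/2\le1/8$, we have $m\ge n^{7/8}$ for large $n$. Since $u^{a+2}=O(n^{\delta/2})$, it follows that
\begin{equation}
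\label{eq:params}
m^\delta\ge u^{a+2}.
\end{equation}

\subsubsection{The details of the algorithm}

Keep the $N$ variables with the fewest outgoing wires. Each has at most $u$ outgoing wires, since otherwise the other $n-N\ge N$ variables would have more than $uN$ in total. Call a bottom gate of $C$ \emph{wide} if it reads more than $m$ of the kept variables, and \emph{narrow} otherwise. There are $t\le u^{a+1}$ wide gates.

The algorithm performs the following steps for each setting of the other $n-N$ variables, and outputs the sum of all the counts and corrections obtained. Whenever a variable is set, its value is substituted into both the circuit and the constraints.

\begin{enumerate}
\item Apply Lemma~\ref{lem:layer} to the narrow gates to obtain $L$.
\item For each assignment $\sigma$ to the kept variables outside $L$, do the following. If $\sigma$ is not good, count the solutions in $\cube^L$ by exhaustive search. If $\sigma$ is good, perform (a) and (b).
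\begin{enumerate}
\item Let $C'$ be the restricted circuit with every narrow gate whose restricted polynomial is $u$-flat replaced by the sign of that polynomial's constant coefficient. For each replaced gate, use Lemma~\ref{lem:system} to list the points of $\cube^L$ at which it takes the opposite value. Let $\mc E$ be the union of these lists. Compute the correction
\[
\sum_{x\in\mc E\text{ satisfying }\mc P}\bigl(\mathbf 1[C(x)=-1]-\mathbf 1[C'(x)=-1]\bigr).
\]
\item Let $H\subseteq L$ be the set of variables read by hard narrow gates, and let $Q_1,\dots,Q_t$ be the polynomials of the wide gates. For each setting of $H$ and each $b\in\cube^t$, modify $(C',\mc P)$ as follows. Every remaining narrow gate now computes a constant or a literal; substitute this into the gates that read it. Replace the $j$th wide gate by $b_j$ and add the constraint $-b_jQ_j<0$, for $j=1,\dots,t$. Count the solutions of this instance, over the variables $L\setminus H$, by the algorithm for depth $d-1$.
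\end{enumerate}
\end{enumerate}

\subsubsection{The correctness argument and running time analysis}

\paragraph{Correctness.}
Fix a good $\sigma$. The circuits $C$ and $C'$ agree outside $\mc E$. So the correction in step 2(a) is the number of solutions of $(C,\mc P)$ in $\cube^L$ minus the number of solutions of $(C',\mc P)$. It remains to see that step 2(b) computes the latter.

A narrow gate that survives step 2(a) is either hard or reads at most one variable of $L$. Once $H$ is set, it is therefore a constant or a literal, as claimed. Each assignment satisfies the new constraints for exactly one $b$, namely the vector of true values of the wide gates. For that $b$, the modified circuit agrees with $C'$ on the assignment. Thus every solution of $(C',\mc P)$ is counted once, and nothing else is counted.

We check that the induction hypothesis applies. All bottom gates of $C$ have been removed, so the depth is at most $d-1$. Substituting constants and literals, and reducing by $x_i^2=1$, does not increase the size, degree or weight, and creates no zeros on the cube. Since $\sigma$ is good, the number of variables is $n'=|L|-|H|\ge|L|/2\ge m$. By~\eqref{eq:params}, the size is at most $u^{a+1}m\le(n')^{1+\delta}$, and the number of constraints is at most $n^\varepsilon+u^{a+1}\le u^{a+2}\le(n')^\delta$.

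\paragraph{Running time.}
Fix a setting of the $n-N$ variables. Step 1 takes time $O^*(2^{N-2m})\le O^*(2^{N-u})$. At most a $2^{-u}$ fraction of the $\sigma$ are not good, so the exhaustive searches also take time $O^*(2^{N-u})$ in total. We show that each good $\sigma$ costs $O^*(2^{|L|-u})$.

In step 2(a) there are $\poly(n)$ gates, and by~\eqref{eq:flat} each has a list of length at most $2^{|L|-u}$. The savings in Lemma~\ref{lem:system} are $\Omega(|L|^{1/(k+1)})$. This is at least $u$ for large $n$, by~\eqref{eq:params} and $\delta<1/(k+1)$. Sorting removes duplicates at a polynomial cost per point. So step 2(a) takes time $O^*(2^{|L|-u})$.

By the induction hypothesis and~\eqref{eq:params}, step 2(b) takes time
\[
O^*\bigl(2^{|H|}\cdot2^t\cdot2^{n'-(n')^\delta}\bigr)\le O^*\bigl(2^{|L|+u^{a+1}-u^{a+2}}\bigr)\le O^*\bigl(2^{|L|-u}\bigr).
\]

Summing over the $2^{N-|L|}$ assignments $\sigma$ and the $2^{n-N}$ initial settings gives $O^*(2^{n-u})\le O^*(2^{n-n^\varepsilon})$. The recursion has constant depth, so the hidden factor remains polynomial. This proves Theorem~\ref{thm:induction}, and with it Theorem~\ref{thm:main}. \qed

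\end{document}
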